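\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pf}{\noindent{\it Proof:}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\title{Resonances converging to the real axis on smooth waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf AMS Classification numbers:} 35P25, 35B34, 58J50, 76Q05.

{\bf Keywords:} Resonances, Waveguide, Threshold, Lax--Phillips conjecture.

\begin{abstract}
We consider the Dirichlet and Neumann Laplacian on smooth planar waveguides with straight ends. We show that the place where the walls of an end begin to curve forces a sequence of resonances converging to the real axis, whatever the shape of the rest of the waveguide. No quasimode or stable orbit is assumed. This gives the conclusion of the Lax--Phillips conjecture for every smooth waveguide whose widest end is unique and unobstructed, and, under a non-oscillation condition, for several ends of equal width. If the ends narrow towards the interior, we also prove the lower bound
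$$\#\{k_j:\ \operatorname{dist}(k_j,\mbox{physical plane})<1+\sqrt{|k_j|}/2,\ |k_j|<r\}\geq r^{3/4-\ep}.$$
\end{abstract}

\section{Introduction}

Resonances near the real axis describe waves that linger before they escape, and a basic aim of scattering theory is to deduce their existence from the geometry. Lax and Phillips \cite{LP} conjectured that an obstacle which traps a ray has a sequence of resonances converging to the real axis. Ikawa disproved this for two strictly convex obstacles \cite{I1}, and then found degenerate pairs for which it is true \cite{I2}. The conclusion also holds whenever there is a quasimode \cite{TZ}. The question is particularly natural for waveguides, since every waveguide traps the rays that bounce across its ends.

For waveguides, Edward \cite{E} showed that a quasimode whose energies stay away from the thresholds produces resonances converging to the real axis. He also bounded from above the number of resonances near the physical plane, and Christiansen \cite{C1} obtained the optimal order for such a bound. Other existence results are perturbative: they start from a trapped mode \cite{APV} or from a thin bent strip \cite{DEM}. For potentials on cylinders, Christiansen has counted resonances on a fixed sheet \cite{C2} and located those near high thresholds \cite{C3}.

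In the opposite direction, Christiansen and Datchev \cite{CD} proved polynomial resolvent bounds, and a resonance-free neighbourhood of the spectrum, for large classes of star-shaped waveguides. These have no quasimodes. We know of no earlier result that gives resonances near the real axis at high energy for such a waveguide.

In this paper we prove that these resonances exist under hypotheses that concern only the points where the walls cease to be straight.

Let $\Omega\subset\mathbb R^2$ be a connected domain with $C^\infty$ boundary, other than a straight strip. Suppose that outside a bounded set it consists of finitely many disjoint half-strips, the ends. We scale so that the greatest width of an end is $\pi$, and call the $d\geq1$ ends of this width {\em principal}. Followed inwards, a principal end remains straight up to a last cross-section, its {\em mouth}. We call the end {\em unobstructed} if no point of $\partial\Omega$ lies in the interior of the mouth. The end, continued a little beyond its mouth, is then of the form
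\begin{equation}\label{end}
\{\mathbf c(x)+t\nu(x):\ x<x_*,\ |t-h(x)|<\tfrac\pi2(1+W(x))\}.
\end{equation}
Here $x_*>0$, and $\mathbf c$ is a unit speed curve with unit normal $\nu$ and curvature $\gamma$. The smooth functions $\gamma,h,W$ vanish for $x\leq0$ and satisfy
\begin{equation}\label{hW}
|h|\leq C|W|,\qquad 0\in\operatorname{supp}(|W|+|\gamma|).
\end{equation}
For instance, one may take $\mathbf c$ parallel to one wall and $h=\pi W/2$. Nothing is assumed about the rest of $\Omega$, which may contain cavities and obstacles.

Let $\Delta\geq0$ be the Dirichlet or Neumann Laplacian on $\Omega$. Its resolvent $R(k)=(\Delta-k)^{-1}$, acting from $L^2_{\rm comp}$ to $L^2_{\rm loc}$, continues meromorphically to a Riemann surface branched at the thresholds \cite{M,E,C1}. We count only the poles that are not at thresholds, and call them resonances. The multiplicity of a resonance is the rank of the residue.

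The principal ends have the thresholds $n^2$. Let $\cN$ be the set of positive integers $n$ for which all thresholds of the narrower ends are at distance at least $c_0n$ from $n^2$. We fix $c_0\in(0,1)$ so small that $\cN$ has bounded gaps. (Consider the $n$ for which $(n-1)w/\pi$ is close to an integer for every other width $w$.) If all ends have the same width, $\cN$ contains every positive integer.

For $n\in\cN$, the function $\zeta=\sqrt{k-n^2}$ is a coordinate on a disc $|\zeta|^2<c_0n$ in the Riemann surface. The open first quadrant $Q$ of this disc lies in the upper half of the physical plane. For $0<\al<1/2$ and large $n$, set
$$N_n(\al)=\#\{\mbox{resonances with }0<|\zeta|<n^\al\}.$$
These resonances are within distance $n^{2\al}$ of the physical plane.

\begin{thm}\label{T1}
Suppose that $\Omega$ has only one principal end, and that it is unobstructed. Then for every $\al\in(0,1/2)$,
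$$\limsup_{n\in\cN,\ n\to\infty}N_n(\al)=\infty.$$
The same holds for several unobstructed principal ends if they have the form (\ref{end}) with the same $\gamma,h,W$.
\end{thm}

This covers, for example, every smooth strip between two graphs whose ends have different widths. For unrelated ends of equal width we need a further condition. Call an unobstructed end {\em non-oscillating} if it can be written in the form (\ref{end}), (\ref{hW}) so that $W$ does not change sign and $\gamma$ belongs to some Gevrey class. This holds, with $\gamma=0$ and no regularity beyond $C^\infty$, if near the mouth the two walls both move inwards or both move outwards; one of them may stay straight. It also holds for arbitrary Gevrey walls, unless the width oscillates about $\pi$ infinitely often.

\begin{thm}\label{T2}
Suppose that every principal end is non-oscillating. Then for every $\al\in(0,1/2)$ and $L>0$, the set $\{n\in\cN: N_n(\al)<L\}$ has density zero. It is finite if, at each principal end, $\gamma=0$ or $W=0$.
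\end{thm}

A diagonal argument in $\al$ gives the following.

\begin{cor}\label{Cor}
Under the hypotheses of either theorem, there is a sequence of resonances $k_j$ with $|k_j|\to\infty$ such that, for every $\ep>0$,
$$\operatorname{dist}(k_j,\mbox{physical plane})=O(|k_j|^\ep),\qquad \Im\sqrt{k_j}=O(|k_j|^{-1/2+\ep}).$$
\end{cor}

Let $N(r)$ be Edward's counting function, displayed in the abstract. He proved $N(r)=O(r^{3+\ep})$ for perturbed strips, and the bound in \cite{C1}, for a region of the same shape, is $O(r)$. Theorem~\ref{T2} gives $N(r)/\sqrt r\to\infty$. We obtain more when the ends narrow.

\begin{thm}\label{T3}
Suppose that every principal end has the form (\ref{end}), (\ref{hW}) with $\gamma=0$ and $W\leq0$. Then for $\al\in(0,1/2)$ and $\ep>0$ we have $N_n(\al)\geq n^{\al-\ep}$ for all large $n\in\cN$. In particular, $N(r)\geq r^{3/4-\ep}$ for all large $r$.
\end{thm}

We now describe the proof. Let $s(\zeta)$ be the determinant of the $d\times d$ block of the scattering matrix that belongs to the threshold $n^2$. It satisfies $s(\zeta)s(-\zeta)=1$ and is polynomially bounded in $Q$ away from the axes. If there are few resonances, these facts force $\log|s|$ to be nearly linear. On the other hand, for suitable large $\Im\zeta$ the block is dominated by the first reflection from the mouths, which is a Laplace transform of their shape. Since a smooth wall leaves a straight line to infinite order, the logarithm of this transform is far from linear.

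Reading off resonances from a Born term at the edge of a perturbation goes back to work in one dimension \cite{Z,F}, and was done on cylinders in \cite{C2}. There the operator is fixed and $\zeta$ tends to infinity. Here $\zeta$ is confined to a disc, the effective potential grows like $n^2$, and the interior of $\Omega$ is not a small perturbation of anything. We deal with this by matching $n$ and $\Im\zeta$ to the flatness of the walls.

Section 5 gives examples and states which cases remain open.

\section{Preliminaries}

We treat both boundary conditions together. Throughout, $n\in\cN$ is large, $k=n^2+\zeta^2$ and $|\zeta|^2<c_0n$. The letter $C$ denotes constants independent of $n$ and $\zeta$.

Let $\cH$ be the form domain of $\Delta$, and let
$$q(u,w)=\int_\Omega(\nabla u\cdot\nabla w-kuw).$$
Set $\|w\|_n=\|w\|_{L^2}+n^{-1}\|\nabla w\|_{L^2}$, and let $\|\cdot\|_*$ be the dual norm. By the spectral theorem,
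\begin{equation}\label{res}
\|R(k)F\|_n\leq C\|F\|_*/\Im k,\qquad\zeta\in Q.
\end{equation}

We take $x_*\leq1/10$ so small that the sets (\ref{end}) are disjoint from each other and from the other ends. On them we use the coordinates $(x,y)$, where $t=h+(1+W)y$ and $|y|<\pi/2$. Let $\phi_m(y)$ be the real normalised transverse eigenfunction with eigenvalue $m^2$, and write $\phi=\phi_n$.

For $\zeta\in Q$ and $1\leq j\leq d$, there is a unique solution $u_j$ of $(\Delta-k)u_j=0$ that differs by an element of $\cH$ from a cutoff of $e^{i\zeta x}\phi$ to the $j$th end. In the part $x\leq0$ of the $l$th principal end, its coefficient along $\phi$ has the form
$$\delta_{lj}e^{i\zeta x}+S_{lj}(\zeta)e^{-i\zeta x}.$$
This defines the matrix $S$, and we set $s=\det S$. We shall compute $S$ from Kohn's variational formula \cite{K}.

\begin{lemma}\label{Lkohn}
Let $\zeta\in Q$. For each $j$, let $v_j$ be locally in $\cH$, supported in the set (\ref{end}) of the $j$th end, and equal to $(e^{i\zeta x}+r_je^{-i\zeta x})\phi$ for $x\leq-1$. Let $F_j=q(v_j,\cdot)$, a functional with bounded support. Then
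$$2i\zeta(S_{lj}-r_j\delta_{lj})=F_l(v_j)-F_l(R(k)F_j).$$
\end{lemma}
\Pf
We have $u_j=v_j-R(k)F_j$, so the right side is $F_l(u_j)$. On the $l$th end, let $\chi(x)$ vanish for $x\leq-3$ and equal $1$ for $x\geq-2$. Since $q(\chi v_l,u_j)=0$,
$$F_l(u_j)=q(v_l,\chi u_j)-q(\chi v_l,u_j)=\iint\chi'\,(u_j\partial_xv_l-v_l\partial_xu_j)\,dx\,dy.$$
The Wronskian here, integrated in $y$, is $2i\zeta(S_{lj}-r_j\delta_{lj})$.
\qed

Parts (i) and (iv) of the next lemma are essentially contained in \cite[Section 3]{C1}.

\begin{lemma}\label{Ls}
The function $s$ extends meromorphically to $|\zeta|^2<c_0n$, and:

(i) $s(\zeta)s(-\zeta)=1$, so that $s(0)=\pm1$;

(ii) $S$ is holomorphic in $Q$, and $\|S\|\leq Cn^3/\Im k$ there;

(iii) $\int_0^{2\pi}\big|\log|s(re^{i\theta})|\big|\,d\theta\leq Cn^8$ for $2\leq r<\sqrt{c_0n}$;

(iv) a pole of $s$ of order $m$ is a resonance of multiplicity at least $m$.
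\end{lemma}
\Pf
Cut off the principal ends at $x=0$, and the other ends at any cross-section. This leaves a bounded domain $\Omega_0$. Let $\cH_0$ be the space of restrictions of $\cH$ to $\Omega_0$. For $u\in\cH_0$, let $u^{(m)}$ be the coefficients of its traces on the cuts along the transverse eigenfunctions, whose eigenvalues we call $\sigma_m$. Let $\Pi u\in\mathbb C^d$ consist of the coefficients with $\sigma_m=n^2$.

Put $\tau_m=\sqrt{k-\sigma_m}$, with $\Im\tau_m>0$ in $Q$. If $\sigma_m=n^2$ then $\tau_m=\zeta$, and otherwise $\tau_m$ is even and holomorphic in the disc. Define $P(\zeta):\cH_0\to\cH_0^*$ by the form
$$\int_{\Omega_0}(\nabla u\cdot\nabla w-kuw)-i\sum_m\tau_mu^{(m)}w^{(m)}.$$
For $\zeta\in Q$, separation of variables in the ends shows that $P(\zeta)^{-1}$ is the restriction of $R(k)$ to $\Omega_0$, and that
$$S=-1-2i\zeta\,\Pi P(\zeta)^{-1}\Pi^t.$$
With (\ref{res}) this gives (ii).

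Let $P_0$ be the same operator at the physical point $k=-1$. It is coercive. Write $P_0^{-1}P(\zeta)=1+K(\zeta)$. We have $|i\tau_m+\sqrt{1+\sigma_m}|\leq Cn$ for all $m$. The maps from $\cH_0$ to $L^2(\Omega_0)$ and to $L^2$ of the cuts have singular values $O(j^{-1/2})$. Hence $K$ is a holomorphic family of Hilbert--Schmidt operators of norm at most $Cn^2$, and $P(\zeta)^{-1}$ is meromorphic. Since $P(-\zeta)=P(\zeta)+2i\zeta\,\Pi^t\Pi$,
\begin{equation}\label{ratio}
\det(-S)=\det\big(P(\zeta)^{-1}P(-\zeta)\big)=\frac{G(-\zeta)}{G(\zeta)}\exp\big(2i\zeta\operatorname{tr}\Pi P_0^{-1}\Pi^t\big),
\end{equation}
where $G=\det_2(1+K)$ is the regularised determinant \cite{GK}. This proves (i).

We have $|G|\leq\exp(Cn^4)$. At $\zeta_*=e^{i\pi/4}$, write $(1+K)^{-1}=1+K'$. By (\ref{res}), $K'=-K(1+K)^{-1}$ has Hilbert--Schmidt norm at most $Cn^4$. The identity $\det_2(1+K)\det_2(1+K')=\exp\operatorname{tr}KK'$ now gives $|G(\zeta_*)|\geq\exp(-Cn^8)$. Since $\log|G|$ is subharmonic, the Poisson formula at $\zeta_*$ bounds the integral of $|\log|G||$ over $|\zeta|=r$ by $Cn^8$. So (\ref{ratio}) implies (iii).

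Finally, let $k_0$ be a resonance of multiplicity $m$. The range of the residue is invariant under $\Delta-k_0$, which acts on it as a nilpotent $m\times m$ matrix $Y$. The polar part of $R(k)$ is $(k-k_0-Y)^{-1}$ composed with the residue \cite[Section 3]{C1}. Apply Lemma~\ref{Lkohn} to cutoffs of $e^{i\zeta x}\phi$ supported in $x<0$. This gives $S=H_0+H_1(k-k_0-Y)^{-1}H_2$ near $k_0$, with holomorphic matrices $H_0,H_1,H_2$. Therefore
$$(k-k_0)^m\det S=\det\begin{pmatrix}H_0&-H_1\\H_2&k-k_0-Y\end{pmatrix}$$
is holomorphic, which proves (iv).
\qed

We measure the deviation of an end from straightness by
$$m(x)=(|W(x)|+\gamma(x)^2)^{1/2},\qquad M(x)=\sup_{x'\leq x}m(x').$$
By (\ref{hW}), $M(x)>0$ for $x>0$. We also set
$$E=|W|+|W'|+|h|+|h'|,\qquad\Gamma=\sum_{j=0}^4|\gamma^{(j)}|,$$
and shrink $x_*$ so that $E,\Gamma\leq1/10$. Smoothness of the walls enters through the next lemma.

\begin{lemma}\label{Lflat}
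For all $j\geq0$, $\theta>0$ and $p>0$ there is $C$ such that, for $x\leq x+\delta\leq x_*$ and $\delta\leq1$,
\begin{gather}
|\gamma^{(j)}|+|W^{(j)}|^{1/2}+|h^{(j)}|^{1/2}\leq CM^{1-\theta},\label{LK}\\
M(x+\delta)\leq C\big(M(x)^{1/2}+\delta^p\big).\label{ext}
\end{gather}
\end{lemma}
\Pf
The first estimate is the Landau--Kolmogorov interpolation inequality on $(-\infty,x]$, together with $|h|\leq C|W|$. The second follows from the first by Taylor's formula at $x$.
\qed

\section{Estimates on the scattering determinant}

We first show that $\log|s|$ is nearly linear if there are few resonances. Fix $\al\in(0,1/2)$ and write $N=N_n(\al)$. Let $\zeta_j$ be the poles of $s$ in $|\zeta|<n^\al$, repeated according to their order. By Lemma~\ref{Ls} there are at most $N$ of them, none lies in $Q$, and in this disc
\begin{equation}\label{fact}
s=\pm Be^g,\qquad B(\zeta)=\prod_j\frac{\zeta_j+\zeta}{\zeta_j-\zeta},
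\end{equation}
with $g$ holomorphic and odd. Put $b=g'(0)$.

\begin{prop}\label{Plin}
Let $0<\beta<\al$, and suppose that $N\leq n^\beta$. Then
$$|g'(\zeta)-b|\leq C(|b|+1)\,|\zeta|^2n^{-2\beta},\qquad|\zeta|\leq n^\beta.$$
\end{prop}
\Pf
The mean of $|\log|B||$ over any circle centred at $0$ is at most $CN$. By Lemma~\ref{Ls}(iii), the mean of $|\Re g|$ over $|\zeta|=n^\al/2$ is at most $Cn^8$. So the Taylor coefficients of $g$ satisfy $|g_j|\leq Cn^8(n^\al/2)^{-j}$. Hence there is an integer $D$, depending only on $\al$ and $\beta$, with
$$\sum_{j>D}j|g_j|n^{\beta j}\leq1.$$

Let $Q_1$ be the first quadrant of the unit disc. Every odd polynomial $p=\sum p_jz^j$ of degree at most $D$ satisfies
\begin{equation}\label{poly}
\max_j|p_j|\leq C\Big(|p_1|+\iint_{Q_1}(\Re p)_+\Big).
\end{equation}
Indeed, the right side is continuous and positively homogeneous in $p$, so it suffices to see that it vanishes only for $p=0$. If $p_1=0$ and $p\neq0$, the lowest term of $p$ has degree at least $3$. Its argument then sweeps an angle of at least $3\pi/2$ in $Q_1$, so $\Re p$ is positive somewhere near $0$.

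Take $p_j=g_jn^{\beta j}$ for $j\leq D$. By (\ref{fact}) and Lemma~\ref{Ls}(ii), the integral in (\ref{poly}) is at most $C(N+\log n)\leq Cn^\beta$. Thus $|g_j|n^{\beta j}\leq C(|b|+1)n^\beta$ for $j\leq D$, and the claim follows.
\qed

\begin{prop}\label{Pdbl}
Let $\rho=n^{\al/5}$. Suppose that $\Re\zeta_0\geq2$, $\Im\zeta_0\geq2$, $|\zeta_0|\leq\rho$ and $|s(2\zeta_0)|\geq e^{-\rho}$. If $N\leq\rho$, then
$$\log|s(2\zeta_0)|-2\max_{|\zeta-\zeta_0|\leq1}\log|s(\zeta)|\leq C(N+1)\log n.$$
\end{prop}
\Pf
Proposition~\ref{Plin} with $\beta=9\al/10$ gives
\begin{equation}\label{glin}
|g(\zeta)-b\zeta|\leq C(|b|+1)\rho^{-6},\qquad|\zeta|\leq3\rho.
\end{equation}
The mean of $|\log|B||$ over any unit disc in this region is at most $CN\log n$. Since no $\zeta_j$ lies in $Q$, we also have $\log|B(2\zeta_0)|\leq CN\log n$.

It follows that $\Re g(2\zeta_0)\geq-C\rho\log n$. By Lemma~\ref{Ls}(ii), the mean of $(\Re g)_+$ over the unit disc about $2\zeta_0$ is at most $C\rho\log n$. For an affine function, two such bounds control the gradient. So (\ref{glin}) gives $|b|\leq C\rho\log n$, and then $g(2\zeta_0)=2g(\zeta_0)+O(1)$. Now use
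$$\log|s(2\zeta_0)|\leq\Re g(2\zeta_0)+CN\log n,$$
and bound $\Re g(\zeta_0)$ by the mean value property on $|\zeta-\zeta_0|\leq1$.
\qed

We next compute $S$ from the shape of the mouths. For each principal end choose a point $x_1\in(0,x_*)$, and define
$$\hat f(\zeta)=\int_0^{x_1}f(x)e^{2i\zeta x}\,dx,\qquad\|f\|^2=\int_0^{x_1}|f(x)|^2e^{-2x\Im\zeta}\,dx.$$
The effective potential of the end is
$$V=-c_nW+U,\qquad U=\frac{\pi^2}{48}\gamma'^2+c'\gamma^2.$$
Here $c_n=2n^2$ and $c'=-1/4$ in the Dirichlet case, while $c_n=2n^2+4\zeta^2$ and $c'=3/4$ in the Neumann case.

\begin{prop}\label{Pborn}
If $\Re\zeta\geq1$ and $\Im\zeta\geq1$, then
$$2i\zeta S_{lj}=\delta_{lj}\hat V_j(\zeta)+O(\cE_l\cE_j),$$
where, for each principal end,
$$\cE^2=\frac{|\zeta|^8\log n}{n}\|\Gamma\|^2+n^{C_0}\Big(\|E\|^2+\|E\|\,\|\Gamma\|+\|\Gamma\|^2\sup_{[0,x_1]}\Gamma+e^{-2x_1\Im\zeta}\Big).$$
The exponent $C_0$ is absolute, and the estimate is uniform in the points $x_1$.
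\end{prop}
\Pf
Let $J=1-t\gamma$. As is usual for bent strips \cite{ES}, we represent a function on (\ref{end}) by its product with $J^{1/2}$. Then
$$q(u,u)=\iint\Big[J^{-2}\Big(u_x+\frac{t\gamma'}{2J}u\Big)^2+\Big(u_t+\frac{\gamma}{2J}u\Big)^2-ku^2\Big]dx\,dt.$$
Pass to the variables $(x,y)$ and expand. We obtain $q=q_0+q_1+q_2+q_W+q_3$, where the first four forms have the integrands
\begin{align*}
q_0:&\quad u_xw_x+u_yw_y-kuw,\\
q_1:&\quad 2y\gamma u_xw_x+\tfrac12y\gamma'(uw)_x+\tfrac12\gamma(uw)_y,\\
q_2:&\quad 3y^2\gamma^2u_xw_x+\tfrac32y^2\gamma\gamma'(uw)_x+\tfrac14y^2\gamma'^2uw+\tfrac12y\gamma^2(uw)_y+\tfrac14\gamma^2uw,\\
q_W:&\quad W(u_xw_x-u_yw_y-kuw)-(h'+yW')(u_xw_y+u_yw_x).
\end{align*}
The integrand of $q_3$ is at most
\begin{equation}\label{q3}
C(E^2+E\Gamma+\Gamma^3)(n|u|+|\nabla u|)(n|w|+|\nabla w|).
\end{equation}

{\it The trial function.} Let $a=e^{i\zeta x}$. For $w$ of bounded support, $q_0(a\phi,w)=0$ and
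\begin{equation}\label{q1}
q_1(a\phi,w)=\int\big(a_1\ell_1(w)+a_2\ell_2(w)\big)dx,
\end{equation}
where
$$a_1=-2(\gamma a')'-\tfrac12\gamma''a,\quad a_2=\gamma a,\quad \ell_1(w)=\int y\phi w\,dy,\quad\ell_2(w)=\tfrac12[\phi w]_{y=-\pi/2}^{y=\pi/2}.$$
Since $\phi^2$ is even, $\ell_p(\phi)=0$ for $p=1,2$. Also $|\ell_p(\phi_m)|\leq C$. Define
$$\psi_p=\sum_{m\neq n}\frac{\ell_p(\phi_m)}{m^2-n^2}\,\phi_m.$$
Then $\psi_p\perp\phi$ and $\int(\psi_p'w_y-n^2\psi_pw)\,dy=\ell_p(w)$. Moreover
\begin{equation}\label{psi}
\|\psi_p\|_{L^2}\leq C/n,\qquad\|\psi_p'\|_{L^2}\leq C,\qquad|\ell_p(\psi_{p'})|\leq Cn^{-1}\log n.
\end{equation}
Put $v^1=-a_1\psi_1-a_2\psi_2$ and $v^\circ=a\phi+v^1$. By (\ref{q1}),
\begin{equation}\label{resid}
q(v^\circ,w)=\iint fw+q_1(v^1,w)+(q_2+q_W+q_3)(v^\circ,w),
\end{equation}
where $f=\sum_p(a_p''+\zeta^2a_p)\psi_p$. On $x<x_1$, the $L^2$ norm of $f$ is at most $C|\zeta|^4n^{-1}\|\Gamma\|$.

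Let $\chi(x)$ equal $1$ for $x\leq x_1-1/n$ and $0$ for $x\geq x_1$, with $|\chi'|\leq Cn$. We apply Lemma~\ref{Lkohn} to $v=\chi v^\circ$, with $r_j=0$.

{\it The resolvent term.} The difference between $F(w)=q(v,w)$ and $q(v^\circ,\chi w)$ is at most $n^Ce^{-x_1\Im\zeta}\|w\|_n$. So (\ref{resid}) gives
$$\|F\|_*\leq C|\zeta|^4n^{-1}\|\Gamma\|+n^C\big(\|E\|+\|\Gamma^2\|+e^{-x_1\Im\zeta}\big)\leq C\cE.$$
By (\ref{res}), $F_l(R(k)F_j)=O(\cE_l\cE_j)$.

{\it The main term.} If $l\neq j$ then $F_l(v_j)=0$. To compute $F(v)$, take $w=\chi^2v^\circ$ in (\ref{resid}). Moving, removing or differentiating $\chi$ costs at most $n^Ce^{-2x_1\Im\zeta}$, as do boundary terms at $x_1$.

Since $f$ is orthogonal to $\phi$, the first term of (\ref{resid}) is $O(|\zeta|^6n^{-2}\|\Gamma\|^2)$. By (\ref{q1}) and (\ref{psi}),
$$q_1(a\phi,\chi^2v^1)=O(|\zeta|^4n^{-1}\log n\,\|\Gamma\|^2).$$
All other terms that contain $v^1$ or $q_3$ are at most $n^C\int_0^{x_1}(E^2+E\Gamma+\Gamma^3)|a|^2dx$. Hence, up to $O(\cE^2)$, $F(v)$ is the integral over $0<x<x_1$ of the integrand of $(q_2+q_W)(a\phi,a\phi)$.

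We have
$$\int y^2\phi^2dy=\frac{\pi^2}{12}+O(n^{-2}),\qquad\int(\phi^2)'dy=0,\qquad\int y(\phi^2)'dy=\mp1,$$
with the upper sign in the Dirichlet case. The first two terms of $q_2$ cancel after an integration by parts in $x$, and the other three give $\hat U$. The form $q_W$ gives $(-2n^2-2\zeta^2\pm2\zeta^2)\hat W=-c_n\hat W$.
\qed

The two contributions to $\hat V$ could cancel, but only for few $n$. This leads to the following criterion.

\begin{lemma}\label{Lcrit}
Fix $A>0$, and let $n_0$ be large. Let $\zeta_0$ satisfy $\Re\zeta_0\geq2$, $\Im\zeta_0\geq2$ and $|\zeta_0|\leq n_0^{\al/6}$. Suppose that for each principal end there are a point $x_1$ and a number $I\geq\exp(-n_0^{\al/6})$ such that, for all $n\in[n_0,2n_0]$:

(a) at $\zeta=2\zeta_0$ we have $|\hat W|+|\hat U|\geq n_0^{-1/10}I$ and $\cE^2\leq n_0^{-1/2}I$;

(b) for $|\zeta-\zeta_0|\leq1$ we have $|\hat V|+\cE^2\leq n_0^{-A}I^{1/2}$.

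\noindent Then $N_n(\al)\geq A/C-C$ for all $n\in\cN\cap[n_0,2n_0]$ outside $d$ intervals of length $n_0^{3/4}$, with $C$ independent of $A$. No intervals are needed if $\gamma=0$ or $W=0$ at each principal end.
\end{lemma}
\Pf
Fix an end and take $\zeta=2\zeta_0$. The number $H=|\hat W|+|\hat U|$ does not depend on $n$. Suppose that $|\hat V|\leq n_0^{-1/3}H$ for two values of $n$ that differ by more than $n_0^{3/4}$. Subtracting gives $|\hat W|\leq n_0^{-7/4-1/3}H$, and then $|\hat U|\leq Cn_0^{-1/12}H$. This is impossible. So outside one interval for each end we have
$$|\hat V|\geq n_0^{-1/3}H\geq n_0^{-13/30}I.$$
If $\gamma=0$ or $W=0$, this holds for all $n$.

For such $n$, Proposition~\ref{Pborn} shows that the matrix $2i\zeta S_{lj}/\sqrt{I_lI_j}$ is a diagonal matrix with entries of modulus at least $n_0^{-13/30}$, plus $O(n_0^{-1/2})$. Hence
$$|s(2\zeta_0)|\geq n^{-d}\prod_jI_j.$$
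By (b), $|s(\zeta)|\leq Cn_0^{-dA}\prod_jI_j^{1/2}$ for $|\zeta-\zeta_0|\leq1$. Proposition~\ref{Pdbl} now gives either $N>n^{\al/5}$ or $2dA\leq C(N+1)$.
\qed

\section{Existence of resonances and bounds on their number}

In the first two proofs, $A$ is an arbitrarily large number, and $A'$ is fixed and sufficiently large in terms of $A$ and $C_0$. The number $\ep>0$ is small and independent of $A$. We then let $n_0\to\infty$, and check the hypotheses of Lemma~\ref{Lcrit}.

\medskip
\noindent{\it Proof of Theorem~\ref{T2}:}
For each principal end, let $x_0<x_1$ be the first points at which $m=n_0^{-4A'}$ and $m=n_0^{-A'}$. By (\ref{ext}) with $p$ large,
\begin{equation}\label{gap}
x_1-x_0\geq n_0^{-\ep/2}.
\end{equation}
Define
$$I(\la)=\int_0^{x_1}m^2e^{-2\la x}dx,\qquad n_0^\ep-1\leq\la\leq 2n_0^{1/2}.$$
Since $m^2$ is Lipschitz, it is at least $n_0^{-8A'}/2$ on an interval of length $n_0^{-8A'}/C$ that ends at $x_0$. Together with (\ref{gap}), this gives
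\begin{equation}\label{Ilow}
I(\la)\geq n_0^{-17A'}e^{-2\la x_0},\qquad e^{-2\la x_1}=O(n_0^{-\infty})I(\la).
\end{equation}

Let $\Im\zeta=\la$. By (\ref{LK}), on $[0,x_1]$ we have $\Gamma\leq Cn_0^{-A'/2}$, while $W$, $h$ and their first two derivatives are $O(n_0^{-A'})$. Integration by parts gives
$$\|h'\|^2=O(e^{-2\la x_1})-\int_0^{x_1}h(h''-2\la h')e^{-2\la x}dx,$$
and likewise for $W$. Since $|h|\leq C|W|\leq Cm^2$, it follows that
\begin{equation}\label{Eb}
\|E\|^2\leq C\la n_0^{-A'}I(\la).
\end{equation}

Let $\gamma$ be of Gevrey order $\kappa>1$. Multiply it by a Gevrey cutoff equal to $1$ near $0$. The Fourier transform of the product at $z=\xi+i\la$ is $O(\exp(-|z|^{1/\kappa}/C))$. Use Plancherel's theorem, splitting the integral at $|\xi|=(C\la)^\kappa$ with $C$ large. We obtain
\begin{equation}\label{Gb}
\|\Gamma\|^2\leq C\la^{8\kappa}\big(\|\gamma\|^2+e^{-2\la x_1}\big)\leq C\la^{8\kappa}I(\la).
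\end{equation}

Now take $\mu=n_0^\ep$, $\zeta_0=2+i\mu$ and $I=I(2\mu)$. By (\ref{Ilow})--(\ref{Gb}), if $\ep$ is small in terms of $\kappa$, then
\begin{equation}\label{EE}
\cE^2\leq n_0^{-1/2}I(\Im\zeta)
\end{equation}
both at $\zeta=2\zeta_0$ and for $|\zeta-\zeta_0|\leq1$.

At $\zeta=2\zeta_0$ we have $e^{2i\zeta x}=e^{8ix}e^{-4\mu x}$, and $\cos8x\geq1/2$ on $[0,x_1]$. Since $W$ has one sign,
\begin{equation}\label{Wlow}
|\hat W|\geq\frac12\int_0^{x_1}|W|e^{-2x\Im\zeta}dx.
\end{equation}
Expanding the square of $\gamma'e^{-2\mu x}=(\partial_x+2\mu)(\gamma e^{-2\mu x})$ gives $\|\gamma'\|\geq2\mu\|\gamma\|$. Therefore
$$\Re\hat U\geq\frac{\pi^2}{96}\|\gamma'\|^2-\|\gamma\|^2\geq\|\gamma\|^2.$$
So $|\hat W|+|\hat U|\geq I/2$, and (a) holds.

For $|\zeta-\zeta_0|\leq1$, (\ref{Gb}) and (\ref{EE}) give $|\hat V|+\cE^2\leq Cn_0^2I(\mu)$. By the Cauchy--Schwarz inequality,
$$I(\mu)^2\leq I(2\mu)\int_0^{x_1}m^2dx\leq n_0^{-2A'}I.$$
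This gives (b). Finally $I\geq e^{-C\mu}$ by (\ref{Ilow}). Since $A$ is arbitrary and $n_0$ is any large number, the theorem follows from Lemma~\ref{Lcrit}.
\qed

In Theorem~\ref{T1} the walls may oscillate in any way. We therefore choose $\Im\zeta_0$ first, and adapt $n_0$ and $\Re\zeta_0$ to it.

\medskip
\noindent{\it Proof of Theorem~\ref{T1}:}
The same choices will serve for all principal ends. Define
$$e^{-\omega(\la)}=\max_{0\leq x\leq x_*}m(x)e^{-\la x}=\max_{0\leq x\leq x_*}M(x)e^{-\la x},\qquad\Theta(\la)=2\omega(\la)-\omega(2\la).$$
The function $\omega$ is nonnegative and increasing. Since $M(x)>0$ for $x>0$, we have $\Theta(\la)\leq\omega(\la)=o(\la)$. We claim that
\begin{equation}\label{Theta}
\Theta(\la)/\log\la\to\infty.
\end{equation}
Let $x$ maximise $Me^{-\la x}$. Then $\omega(2\la)\leq2\la x-\log M(x)$, so $\Theta(\la)\geq-\log M(x)$. Also $M(x-\la^{-1/2})\leq M(x)e^{-\sqrt\la}$. By (\ref{ext}), $M(x)=O(\la^{-p})$ for every $p$, and this proves (\ref{Theta}).

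{\it Choice of parameters.} Since $0<\Theta(\la)\leq\la$ for large $\la$, there are arbitrarily large $\mu$ with $\Theta(2\mu)\leq3\Theta(\mu)$. For such $\mu$, set
$$T=\Theta(\mu),\quad n_0=e^{T/A'},\quad\Lambda=e^{-\omega(2\mu)},\quad I=\Lambda^2,\quad x_1=\frac{\omega(2\mu)+T/2}{2\mu}.$$
Then $x_1\to0$ and $I\geq e^{-\mu}$. By (\ref{Theta}), $\mu=n_0^{o(1)}$. The definitions give
\begin{equation}\label{x1}
e^{-2\mu x_1}=\Lambda e^{-T/2},\qquad M(x_1)\leq e^{\mu x_1-\omega(\mu)}=e^{-T/4}.
\end{equation}
For every $\theta\in(0,1/2)$,
$$M^{1-\theta}e^{-2\mu x}=(Me^{-2\mu x})^{1-2\theta}(Me^{-4\mu x})^\theta\leq\Lambda e^{\theta\Theta(2\mu)}\leq\Lambda n_0^{3\theta A'}.$$
As $\theta$ is arbitrary, (\ref{LK}) shows that for each $j$
\begin{equation}\label{ctrl}
\big(|\gamma^{(j)}|^2+|W^{(j)}|+|h^{(j)}|\big)e^{-4\mu x}\leq n_0^{o(1)}I\quad\mbox{on }[0,x_*].
\end{equation}
On $[0,x_1]$, (\ref{LK}) and (\ref{x1}) also give $\Gamma+E^{1/2}\leq Ce^{-T/8}$.

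{\it Choice of $\Re\zeta_0$.} Let $x_0$ maximise $me^{-2\mu x}$. By (\ref{x1}), $x_0<x_1$. At $x_0$, either $|W|e^{-4\mu x_0}\geq I/2$ or $|\gamma|e^{-2\mu x_0}\geq\Lambda/\sqrt2$. In the second case, since $\gamma(x_0)=\int_0^{x_0}\gamma'$, there is $x\leq x_0$ with $|\gamma'(x)|e^{-2\mu x}\geq\mu\Lambda$. At that point $Ue^{-4\mu x}\geq I$.

Let $\chi_*$ be a fixed cutoff, equal to $1$ near $0$ and vanishing near $x_*$. We have shown that one of the two real functions
$$w=\chi_*We^{-4\mu x},\qquad w=\chi_*Ue^{-4\mu x}$$
satisfies $\sup|w|\geq I/2$. By (\ref{ctrl}) and (\ref{x1}),
$$\|w''\|_{L^1}\leq n_0^{o(1)}I,\qquad\|w\|_{L^1}\leq x_1\sup|w|+Ce^{-T}I=o(\sup|w|).$$
Put $\tilde w(\xi)=\int we^{2i\xi x}dx$. In the Fourier inversion formula, the ranges $|\xi|<4$ and $|\xi|>n_0^\ep$ thus contribute $o(\sup|w|)$. Since $|\tilde w|$ is even, there is $\xi\in[4,n_0^\ep]$ with $|\tilde w(\xi)|\geq n_0^{-\ep}I/C$. Set $\zeta_0=\xi/2+i\mu$.

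{\it Verification of (a) and (b).} The number $\tilde w(\xi)$ differs from $\hat W(2\zeta_0)$ or $\hat U(2\zeta_0)$ by $O(e^{-T}I)$. This gives the first half of (a). At $\zeta=2\zeta_0$ we have, by (\ref{ctrl}),
$$\|\Gamma\|^2\leq n_0^{o(1)}I,\qquad\|E\|^2\leq n_0^{o(1)}e^{-T/4}I,\qquad e^{-2x_1\Im\zeta}=e^{-T}I.$$
Hence
$$\cE^2\leq n_0^{o(1)}\big(n_0^{8\ep-1}+n_0^{C_0-A'/8}\big)I\leq n_0^{-1/2}I,$$
which is the second half.

For (b), note that on $[0,x_1]$
$$(E+\Gamma^2)e^{-2\mu x}\leq CM^{3/2}e^{-2\mu x}\leq Ce^{-T/8}\Lambda.$$
With (\ref{x1}), this gives $|\hat V|+\cE^2\leq Cn_0^{C_0+4-A'/8}I^{1/2}$ for $|\zeta-\zeta_0|\leq1$.

Since $\cN$ has bounded gaps, Lemma~\ref{Lcrit} yields $n\in\cN\cap[n_0,2n_0]$ with $N_n(\al)\geq A/C-C$. As $A$ is arbitrary, the theorem is proven.
\qed

We turn to Theorem~\ref{T3}. Assume its hypotheses, fix $0<\ep<\min(\al/3,1-2\al)$, and put
$$\rho=n^{\al-2\ep},\qquad\eta=n^{-2\ep}.$$
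Choose $x_0<x_1$ as in the proof of Theorem~\ref{T2}, with $n_0=n$ and a fixed large $A'$. Let $X_0$ and $X_1$ be the sums of these points over the principal ends. By (\ref{gap}),
$$\delta:=X_1-X_0\geq n^{-\ep/2}.$$
Since $\Gamma=0$, the estimates (\ref{Ilow}), (\ref{Eb}) and (\ref{Wlow}), together with Proposition~\ref{Pborn}, apply at $\zeta=4+i\rho$. They give
\begin{equation}\label{high}
\log|s(4+i\rho)|\geq-2\rho X_0-C\log n.
\end{equation}
Thus, at height $\rho$, the wave is reflected no later than at $x_0$. The next lemma says that near the real axis it is reflected without loss, and only after passing $x_1$.

\begin{lemma}\label{Lreal}
There is a set $\mathcal G\subset[\rho,2\rho]$ of measure at least $\rho/2$ such that, uniformly for $\xi\in\mathcal G$,
$$\log|s(\xi+i\eta)|=o(\delta),\qquad\log|s(\xi+i)|\leq-2X_1+o(\delta).$$
\end{lemma}
\Pf
Let $\zeta=\xi+i\la$ with $\xi\in[\rho,2\rho]$ and $\la\in\{\eta,1\}$. Fix a principal end and put $V_0=-2n^2W\geq0$. Let $x_2>x_1$ be the first point at which $V_0=\rho^2n^\ep$. Note that $x_2\to0$. Let $a$ solve
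$$-a''+V_0a=\zeta^2a,\qquad a(x_2)=0,\qquad a=e^{i\zeta x}+re^{-i\zeta x}\ \mbox{ for }x\leq0.$$
In this proof, $\|\cdot\|_2$ is the norm of $L^2(0,x_2)$.

{\it The one-dimensional problem.} Write $a=a_++a_-$ and $a'=i\zeta(a_+-a_-)$. Computing $\Im(\bar aa')$ in two ways gives
\begin{equation}\label{flux}
\xi(|a_+|^2-|a_-|^2)-2\la\Im(a_+\bar a_-)=2\xi\la\int_x^{x_2}|a|^2.
\end{equation}
In particular $|a_-|\leq(1+2\la/\xi)|a_+|$ everywhere. On $[0,x_1]$ we have $V_0\leq1/n$, so there $a_+=e^{i\zeta x}+O(1/n)$ and $a_-=re^{-i\zeta x}+O(1/n)$. Taking $x=x_1$, we find
\begin{equation}\label{r1}
|r|\leq e^{-2x_1}(1+C/\rho)\qquad\mbox{if }\la=1.
\end{equation}
At $x=0$, (\ref{flux}) reads
\begin{equation}\label{loss}
1-|r|^2=2\la\|a\|_2^2+O(1/\rho).
\end{equation}
Hence $\|a\|_2\leq Cn^\ep$. Multiplying the equation by $\bar a$ and using $V_0\geq0$ gives $\|a'\|_2\leq C\rho n^\ep$.

Let $H$ be the Dirichlet realisation of $-\partial_x^2+V_0$ on $[0,x_2]$. It has at most $\rho x_2$ eigenvalues below $9\rho^2$. So for $\xi$ outside a set of measure $o(\rho)$, the point $\xi^2$ is at distance at least $\rho$ from the spectrum of $H$. Let $\mathcal G$ be the set on which this holds for all principal ends.

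Take $\xi\in\mathcal G$ and $\la=\eta$. Let $f=\chi(x/x_1)e^{i\zeta x}$, where $\chi(0)=1$ and $\chi$ vanishes on $[1,\infty)$. Then
$$a=a(0)\big(f-(H-\zeta^2)^{-1}(-f''+V_0f-\zeta^2f)\big).$$
Since $x_1\geq n^{-\ep/2}$, this gives $\|a\|_2^2\leq C/x_1\leq Cn^{\ep/2}$. By (\ref{loss}),
\begin{equation}\label{r2}
|r|=1+o(\delta)\qquad\mbox{if }\xi\in\mathcal G,\ \la=\eta.
\end{equation}

{\it Comparison with $S$.} By (\ref{LK}), on $[0,x_2]$ the functions $W$, $h$ and their first two derivatives are at most $n^{\ep/4}|W(x_2)|$. In particular they are at most
$$\varepsilon_n:=\rho^2n^{2\ep-2},$$
and $V_0\geq\rho^2n^\ep/2$ on $[x_2-n^{-\ep/2},x_2]$. On that interval $(|a|^2)''\geq\rho^2|a|^2$, so $|a|$ grows exponentially to the left of $x_2$. Since $\rho n^{-\ep/2}\geq n^{\ep/2}$ and $\|a\|_2\leq Cn^\ep$, we conclude that $a'(x_2)=O(n^{-\infty})$.

Apply Lemma~\ref{Lkohn} to $v=a\phi$, extended by zero for $x>x_2$. For a test function $w$, put $w_0=\int w\phi\,dy$. Then
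$$q_0(v,w)=a'(x_2)w_0(x_2)-\int V_0aw_0\,dx.$$
Since $\int\phi'w_y\,dy=n^2w_0$, the terms $-W(v_yw_y+kvw)$ of $q_W$ contribute $\int(V_0-\zeta^2W)aw_0\,dx$. The terms in $V_0$ cancel. In the term $(h'+yW')v_yw_x$ we integrate by parts in $x$, and we bound the remaining terms directly, using (\ref{q3}) for $q_3$. The result is
$$\|F\|_*\leq Cn^\ep\big(n\rho\varepsilon_n+\rho^2\varepsilon_n+n^2\varepsilon_n^2\big)+O(n^{-\infty})\leq C\rho^3n^{3\ep-1}.$$
Only the values of $w$ on $0\leq x\leq x_2$ enter this estimate, and there $\|v\|_n\leq Cn^\ep$. Since $\Im k\geq\rho\eta$, Lemma~\ref{Lkohn} and (\ref{res}) give
$$|S_{lj}-r_j\delta_{lj}|\leq C\big(\rho^2n^{4\ep-1}+\rho^4n^{8\ep-2}\big)\leq Cn^{2\al-1}=o(\delta).$$
The lemma now follows from (\ref{r1}) and (\ref{r2}).
\qed

\noindent{\it Proof of Theorem~\ref{T3}:}
Suppose that $N=N_n(\al)\leq\rho n^{-\ep}$ for arbitrarily large $n\in\cN$. Then $(N+1)\log n=o(\rho\delta)$. By Proposition~\ref{Plin} with $\beta=\al-\ep$,
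$$|g'(\zeta)-b|\leq\vartheta:=C(|b|+1)n^{-2\ep},\qquad|\zeta|\leq3\rho.$$
Write $b=-b_1+ib_2$, so that $\Re(b\zeta)=-b_1\Re\zeta-b_2\Im\zeta$.

For any $z$ we have $\int|\partial_\la\log|\xi+i\la-z||\,d\xi\leq\pi$. Hence
$$\int_\rho^{2\rho}\Big|\log\Big|\frac{B(\xi+i)}{B(\xi+i\eta)}\Big|\Big|\,d\xi\leq2\pi N,\qquad\int_\rho^{2\rho}\big|\log|B(\xi+i\eta)|\big|\,d\xi\leq CN\rho\log n.$$
So there is $\xi\in\mathcal G$ at which the first integrand is $o(\delta)$ and the second is $o(\rho\delta)$. For this $\xi$, Lemma~\ref{Lreal} gives
$$\Re g(\xi+i\eta)=o(\rho\delta),\qquad\Re g(\xi+i)-\Re g(\xi+i\eta)\leq-2X_1+o(\delta).$$
Since no pole of $B$ lies in $Q$, (\ref{high}) gives $\Re g(4+i\rho)\geq-2\rho X_0-o(\rho\delta)$. In terms of $b$, these three estimates say that
\begin{align*}
|b_1|&\leq|b_2|\eta/\rho+C\vartheta+o(\delta),\\
(1-\eta)b_2&\geq2X_1-\vartheta-o(\delta),\\
b_2&\leq2X_0+4|b_1|/\rho+C\vartheta+o(\delta).
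\end{align*}
Together they first give $|b|\leq C$, so that $\vartheta$, $b_1$ and $\eta b_2$ are all $o(\delta)$. The last two then give $2\delta=2X_1-2X_0\leq o(\delta)$, a contradiction.

Thus $N_n(\al)>n^{\al-3\ep}$ for all large $n\in\cN$. The discs $|\zeta|<n^\al$ are disjoint for large $n$, and lie in the region that defines $N(r)$. Summing over $n\in\cN$ with $n\leq\sqrt r/2$ gives $N(r)\geq r^{(1+\al-3\ep)/2}/C$. It remains to take $\al$ close to $1/2$ and $\ep$ small.
\qed

\section{Examples}

{\it Cigars and hourglasses.} Let $\Omega$ be a smooth convex domain with one straight end. Alternatively, let $\Omega=\{|y|<f(x)\}$, where $f>0$ is smooth and nonconstant, $f'$ has compact support, and $xf'(x)\geq0$. For Dirichlet conditions, the cutoff resolvent of such a domain is $O(\sqrt k)$ on the spectrum at high energy \cite[Theorems 1 and 2]{CD}. So there are no quasimodes, and \cite{E} gives no resonances. Theorem~\ref{T3} shows that there are at least $r^{3/4-\ep}$ resonances near the physical plane. By Corollary~\ref{Cor}, the resonance-free neighbourhood of \cite{CD} cannot be widened to $\{\operatorname{dist}(k,\mbox{physical plane})<|k|^\ep\}$ for any $\ep>0$.

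\medskip
{\it Strips of variable width.} Let $\Omega=\{0<y<f(x)\}$, where $f>0$ is smooth and nonconstant and $f'$ has compact support. If the two ends have different widths, Theorem~\ref{T1} applies. If both have width $\pi$, Theorem~\ref{T2} applies provided that $f-\pi$ changes sign only finitely often. In either case the part of $\Omega$ between the mouths may be modified arbitrarily away from them.

\medskip
{\it Bent strips.} Let $\Omega$ be a strip of constant width about a curve whose curvature is Gevrey, compactly supported and not identically zero. By Theorem~\ref{T2}, the number of resonances near the $n$th threshold tends to infinity with $n$. In contrast to \cite{DEM}, the strip need not be thin.

\medskip
Some hypothesis on the ends is necessary. The straight strip has no resonances away from the thresholds, and neither has a half-strip closed by a perpendicular segment.

Two situations are not covered by our theorems. The first is that of an obstructed principal end, as for an obstacle between straight walls. The second is that of several different principal ends, one of which has a width that oscillates infinitely often or bends in a non-Gevrey way. There the values of $n$ suited to the different ends need not overlap. Infinitely many oscillations produce local maxima of the width, which is the natural setting for the quasimode method of \cite{E}. We also do not know whether the exponent $3/4$ in Theorem~\ref{T3} is optimal.

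\begin{thebibliography}{20}

\bibitem{APV} A. Aslanyan, L. Parnovski and D. Vassiliev, ``Complex resonances in acoustic waveguides'', Quart. J. Mech. Appl. Math. 53 (2000), 429--447.

\bibitem{C1} T. Christiansen, ``Some upper bounds on the number of resonances for manifolds with infinite cylindrical ends'', Ann. Henri Poincar\'e 3 (2002), 895--920.

\bibitem{C2} T. Christiansen, ``Asymptotics for a resonance-counting function for potential scattering on cylinders'', J. Funct. Anal. 216 (2004), 172--190.

\bibitem{C3} T.J. Christiansen, ``Resonances for Schr\"odinger operators on infinite cylinders and other products'', Anal. PDE 16 (2023), no. 7; arXiv:2011.14513.

\bibitem{CD} T.J. Christiansen and K. Datchev, ``Resolvent estimates, wave decay, and resonance-free regions for star-shaped waveguides'', arXiv:1910.01038.

\bibitem{DEM} P. Duclos, P. Exner and B. Meller, ``Exponential bounds on curvature-induced resonances in a two-dimensional Dirichlet tube'', Helv. Phys. Acta 71 (1998), 133--162.

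\bibitem{E} J. Edward, ``On the resonances of the Laplacian on waveguides'', J. Math. Anal. Appl. 272 (2002), 89--116; arXiv:math-ph/0109022.

\bibitem{ES} P. Exner and P. \v Seba, ``Bound states in curved quantum waveguides'', J. Math. Phys. 30 (1989), 2574--2580.

\bibitem{F} R. Froese, ``Asymptotic distribution of resonances in one dimension'', J. Differential Equations 137 (1997), 251--272.

\bibitem{GK} I. Gohberg and M. Krein, {\em Introduction to the Theory of Linear Nonselfadjoint Operators}, AMS, Providence, 1969.

\bibitem{I1} M. Ikawa, ``On the distribution of the poles of the scattering matrix for two strictly convex obstacles'', Hokkaido Math. J. 12 (1983), 343--359.

\bibitem{I2} M. Ikawa, ``Trapping obstacles with a sequence of poles of the scattering matrix converging to the real axis'', Osaka J. Math. 22 (1985), 657--689.

\bibitem{K} W. Kohn, ``Variational methods in nuclear collision problems'', Phys. Rev. 74 (1948), 1763--1772.

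\bibitem{LP} P.D. Lax and R.S. Phillips, {\em Scattering Theory}, Academic Press, New York, 1967.

\bibitem{M} R.B. Melrose, {\em The Atiyah--Patodi--Singer Index Theorem}, A.K. Peters, Wellesley, 1993.

\bibitem{TZ} S.-H. Tang and M. Zworski, ``From quasimodes to resonances'', Math. Res. Lett. 5 (1998), 261--272.

\bibitem{Z} M. Zworski, ``Distribution of poles for scattering on the real line'', J. Funct. Anal. 73 (1987), 277--296.

\end{thebibliography}
\end{document}
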